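\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\oA}{\mathsf{A}}
\newcommand{\oC}{\mathsf{C}}
\newcommand{\bA}{\bar{\mathsf{A}}}
\newcommand{\bC}{\bar{\mathsf{C}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Multi-Particle Hexagon OPE Resummation\\ and Multi-Regge Decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We resum the OPE contribution of an arbitrary number of gluon bound states to the hexagonal Wilson loop of planar $\mathcal N=4$ super Yang-Mills theory in the double scaling limit. For every particle number $N$ we derive and solve an explicit Knizhnik-Zamolodchikov equation for a generating function of the weak coupling expansion. It follows from the pentagon OPE alone, with no ansatz, that the $l$-loop remainder function in this limit is a pure two-variable polylogarithm of weight $2l$ for all $l$. We then continue to the $2\to4$ Mandelstam region and prove that, at every loop order, the $N$-particle contribution is suppressed by at least $N-1$ powers in double-scaled multi-Regge kinematics. This establishes the decoupling of multi-particle states conjectured by Drummond and Papathanasiou.
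\end{abstract}

\tableofcontents

\section{Introduction}

In planar $\mathcal N=4$ super Yang-Mills theory, MHV amplitudes are dual to Wilson loops on null polygons \cite{duality}. The first polygon with a non-trivial conformally invariant part is the hexagon, whose remainder function $R_6$ depends on three cross-ratios $u_1,u_2,u_3$. Most of what is known about it comes from two methods.

The first is the bootstrap \cite{DDH}. One assumes that the $l$-loop term is a polylogarithm of weight $2l$ in a prescribed alphabet, and fixes its coefficients from physical limits. This has been carried out to high orders \cite{CHetal,DL}, most recently to eleven loops at the level of the symbol \cite{HJJL}. The space of functions, however, is an input.

The second is the pentagon operator product expansion (OPE) \cite{AGMSV,BSV1}, which expands the Wilson loop around a collinear limit in flux tube states, with weights known at any coupling. It makes no assumption about the space of functions, so one may hope to derive that space from it. The natural place to start is the double scaling limit $u_2\to0$ \cite{straps,BSV4}. There only bound states of gluons of one helicity survive, and states with $N$ such particles first appear at $N^2$ loops.

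Drummond and Papathanasiou \cite{DP} resummed the $N=1$ term into two-variable polylogarithms at any loop order, using nested sums \cite{MUW}. This accounts for the whole double scaling limit up to three loops. They also recovered the remainder function in multi-Regge kinematics (MRK) from this term, on the assumption that all states with $N\geq2$ drop out of the double-scaled Regge limit. They tested the assumption on two-particle states of total helicity two and three up to five loops, and of total helicity four at four loops. Its proof, and the resummation for $N\ge2$, were left open.

Later resummations treated states with one effective particle \cite{Cordova,LvH,BO}. The $N=2$ gluon states were studied by Chestnov and Papathanasiou \cite{CP}, who noted that no direct method of evaluation was available. They matched series expansions to a polylogarithmic ansatz instead, and reached eight loops for an NMHV component. States with arbitrary $N$ were analysed in \cite{BDP} at the origin, where all three cross-ratios vanish.

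Here we solve both problems of \cite{DP} for all $N$ and all loop orders. We show that every multi-particle contribution lies in the same space of polylogarithms as the single-particle one, has uniform weight, and involves no constants other than rational numbers and ordinary zeta values. We also show that after analytic continuation the $N$-particle term vanishes at least as fast as $(1-u_3)^{N-1}$, up to logarithms. Our only physical input is the gluonic OPE formula of \cite{BSV4}, which rests on integrability and which we take as given, order by order in the coupling.

The method is to avoid the sums over residues. We embed the OPE integrals in a finite family, obtained by deforming the measure and by admitting particles of helicity zero. Shifting one helicity by one unit gives linear relations within this family, and these close into a differential equation with logarithmic poles. Several ingredients have precedents. Shift relations are a known source of differential equations for Mellin-Barnes integrals \cite{KK}, and we aim for the canonical form of \cite{Henn}. For $N=1$ the family consists of two-variable hypergeometric functions of the kind related to Knizhnik-Zamolodchikov equations in \cite{MO}. For general $N$ the integrals resemble those of Gustafson \cite{Gus,DM}, as well as the partition functions of two-dimensional quiver gauge theories. The cluster structure of the latter \cite{BPZ} suggested that the alphabet should not depend on $N$, and our operators are shuffle products like those of \cite{KS}. None of these results is needed in the proofs.

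In section \ref{sec:ope} we derive the differential equation and solve it. In section \ref{sec:mrk} we turn to the Regge limit. Appendix \ref{app:dressing} contains the weak coupling expansion of the integrand, and appendix \ref{app:conv} the estimates which justify our manipulations of sums and contours.

\section{The Gluonic OPE at Any Particle Number}\label{sec:ope}

\subsection{Preliminaries}

We follow the conventions of \cite{DP}. The framed Wilson loop $\W$ depends on the coupling $g^2=\lambda/(4\pi)^2$ and on three variables $\tau,\sigma,\phi$. In the double scaling limit, $\tau$ and $\ii\phi$ become large with $z=e^{-\tau+\ii\phi}$ fixed, after the expansion in $g^2$ has been performed. Powers of $\tau\simeq-\frac12\log u_2$ remain, and we treat $\tau$ as an independent variable. It is convenient to set
\be
s=\frac{e^{-\sigma}}{z}\,,\quad t=\frac{e^{\sigma}}{z}\,,\qquad u_1=\frac{t}{1+s+t}\,,\quad u_3=\frac{s}{1+s+t}\,.
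\ee
The variables of \cite{DP} are $x=-1/t$ and $y=1+s$, so that $-2\sigma=\log(x(1-y))$. Unless stated otherwise, $s,t>0$.

In this limit the OPE reads $\W=1+\sum_{N\ge1}\W_N$, where \cite{BSV4}
\be\label{OPE}
\W_N=\sum_lg^{2l}\W_N^{(l)}=\frac1{N!}\sum_{a_1,\dots,a_N\geq1}\int\frac{d^Nv}{(2\pi)^N}\,
\frac{\prod_i\mu_{a_i}(v_i)\,e^{-E_{a_i}(v_i)\tau+\ii p_{a_i}(v_i)\sigma+\ii a_i\phi}}{\prod_{i\neq j}P_{a_i|a_j}(v_i|v_j)}\,.
\ee
The $i$-th particle has helicity $a_i$ and real rapidity $v_i$. The energy, momentum, measure and pentagon transition are recalled in appendix \ref{app:dressing}. The remainder function is
\be\label{R6}
R_6=\log\W-\tfrac14\Gamma_{\rm cusp}\W_1^{(1)}\,.
\ee
Our results are expressed in terms of the iterated integrals
\be
G(b_1,\dots,b_k;x)=\int_0^x\frac{dx'}{x'-b_1}\,G(b_2,\dots,b_k;x')\,,\qquad G(;x)=1\,,\qquad b_k\ne0\,,
\ee
of weight $k$. The reader who wants only the outcome of this section will find it in eqs.~(\ref{KZ}), (\ref{solution}) and (\ref{basis}).

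\subsection{A generating function for the weak coupling expansion}

Let us trade helicities and rapidities for
\be
\alpha_i=\tfrac12a_i+\ii v_i\,,\qquad\beta_i=\tfrac12a_i-\ii v_i\,,
\ee
and write $\Delta(\alpha)=\prod_{i<j}(\alpha_i-\alpha_j)$. We show in appendix \ref{app:dressing} that $\W_N=g^{2N^2}[\mathcal D]$, where
\be\label{bracket}
[\mathcal D]=\frac1{N!}\sum_{a_i\geq1}(-1)^{\sum_ia_i}\int\frac{d^Nv}{(2\pi)^N}\,
\frac{\Delta(\alpha)\Delta(\beta)\,\mathcal D}{\prod_{i,j}\Gamma(\alpha_i+\beta_j)}\prod_i\frac{\Gamma(\alpha_i)^N\Gamma(\beta_i)^N}{(\alpha_i\beta_i)^N\,s^{\alpha_i}t^{\beta_i}}\,.
\ee
The dressing factor $\mathcal D=1+O(g^2)$ has a simple structure. Its coefficient of $g^{2k}$ is a polynomial of weight $2k$, with rational coefficients, in $\tau$, $\sigma$, the zeta values $\zeta_m$ and
\be\label{generators}
\sum_i\psi_m(\alpha_i)\,,\quad\sum_i\alpha_i^{-m}\,,\quad\sum_i\psi_m(\beta_i)\,,\quad\sum_i\beta_i^{-m}\,,\qquad m\ge1\,.
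\ee
Here $\psi_m(\alpha)=\psi^{(m-1)}(1+\alpha)+\delta_{m,1}\gamma_E$. The variables $\tau,\sigma$ have weight one, while $\zeta_m$ and the sums (\ref{generators}) have weight $m$. It is therefore enough to evaluate $[\fm]$ for monomials $\fm$ in (\ref{generators}). These are symmetric in the $\alpha_i$ and in the $\beta_i$ \emph{separately}, which is the property that everything below relies on.

To generate the monomials, fix $n\geq2N$ and introduce small parameters $\epsilon_k,\delta_k,\eta_k$ through the polynomials
\be
A(\alpha)=\prod_{k=1}^n(\alpha+\epsilon_k)\,,\qquad C(\alpha)=\prod_{k=1}^{n-N}(\alpha+\delta_k)\,,\qquad U(\alpha)=\prod_{k=1}^{n-2N}(\alpha+\eta_k)\,,
\ee
and the function
\be
\omega(\alpha)=\frac{\prod_{k=1}^ne^{\gamma_E\epsilon_k}\Gamma(\alpha+\epsilon_k)}{\prod_{k=1}^{n-N}e^{\gamma_E\delta_k}\Gamma(1+\alpha+\delta_k)}\,.
\ee
We use an independent set of parameters $\bar\epsilon_k,\bar\delta_k,\bar\eta_k$ for the $\beta_i$. A bar will always denote the exchange of the two sets of variables and parameters, and never complex conjugation. Taylor expansion gives
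\be\label{taylor}
U(\alpha)\omega(\alpha)=\frac{\Gamma(\alpha)^N}{\alpha^N}\exp\sum_{m\geq1}\big[\lambda_m\psi_m(\alpha)+\rho_m\alpha^{-m}\big]\,,
\ee
with
\be
\lambda_m=\frac{1}{m!}\Big(\sum_k\epsilon_k^m-\sum_k\delta_k^m\Big)\,,\qquad\rho_m=\frac{(-1)^m}{m}\Big(\sum_k\epsilon_k^m-\sum_k\eta_k^m\Big)\,.
\ee

For $\epsilon_k,\bar\epsilon_k>0$ and any polynomial $\Phi(\alpha;\beta)$ we now define
\be\label{average}
\av\Phi=\frac1{N!}\sum_{a_i\geq0}(-1)^{\sum_ia_i}\int\frac{d^Nv}{(2\pi)^N}\,\Phi(\alpha;\beta)\,
\frac{\prod_i\omega(\alpha_i)\bar\omega(\beta_i)\,s^{-\alpha_i}t^{-\beta_i}}{\prod_{i,j}\Gamma(1+\alpha_i+\beta_j)}\,.
\ee
Note that the sums start at $a_i=0$. They converge absolutely for $|z|<2$, uniformly in real $\sigma$ (appendix \ref{app:conv}). The OPE corresponds to the insertion
\be
\Phi_*=\Pi\,\Delta(\alpha)\Delta(\beta)\prod_iU(\alpha_i)\bar U(\beta_i)\,,\qquad\Pi=\prod_{i,j}(\alpha_i+\beta_j)\,.
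\ee
The factor $\Pi$ removes all terms with some $a_i=0$, and turns the denominator of (\ref{average}) into that of (\ref{bracket}). Hence, by (\ref{taylor}),
\be\label{generating}
\av{\Phi_*}=\Big[\exp\sum_{m\ge1}\sum_i\big(\lambda_m\psi_m(\alpha_i)+\rho_m\alpha_i^{-m}+\bar\lambda_m\psi_m(\beta_i)+\bar\rho_m\beta_i^{-m}\big)\Big]\,,
\ee
which is holomorphic in all the parameters near zero.

Suppose that $n\geq2N+r$. The first $r$ power sums of the $\delta_k$ and of the $\eta_k$ are then algebraically independent, and so are $\lambda_m,\rho_m,\bar\lambda_m,\bar\rho_m$ for $m\leq r$. In the terms of degree $r$ of (\ref{generating}), the $[\fm]$ of weight $r$ are thus multiplied by linearly independent polynomials with rational coefficients. We may solve for the $[\fm]$ by evaluating these polynomials at finitely many generic rational points. It follows that each $[\fm]$ of weight $r$ is a rational linear combination of the coefficients of $\varepsilon^r$ in $\av{\Phi_*}$ along rays
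\be\label{ray}
(\epsilon,\delta,\eta,\bar\epsilon,\bar\delta,\bar\eta)=\varepsilon\times(\text{a fixed rational vector})\,,
\ee
on which we may take the $\epsilon_k$ and $\bar\epsilon_k$ to be distinct and positive for $\varepsilon>0$.

\subsection{The differential equation}

Let $\cP_{p,q}$ be the space of polynomials which are antisymmetric in $\alpha_1,\dots,\alpha_p$ and antisymmetric in $\beta_1,\dots,\beta_q$. Let $\cH\subset\cP_{N,N}$ consist of those of degree at most $n-1$ in each variable. This space has dimension $\binom nN^2$ and contains $\Phi_*$. We will show that the functions $\av\Phi$ with $\Phi\in\cH$ close under differentiation.

Define two maps $\cP_{p-1,q}\to\cP_{p,q}$ which add a variable $\alpha$,
\be
\oA\Psi=\sum_{i=1}^p(-1)^{i-1}A(\alpha_i)\,\Psi_{\hat\imath}\,,\qquad
\oC\Psi=\sum_{i=1}^p(-1)^{i-1}C(\alpha_i)\prod_{j=1}^q(\alpha_i+\beta_j)\,\Psi_{\hat\imath}\,,
\ee
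where $\Psi_{\hat\imath}$ is evaluated with $\alpha_i$ omitted. Let $\iota:\cP_{p,q}\to\cP_{p-1,q}$ extract the coefficient of $\alpha_1^{n-1}$. The barred maps $\bA,\bC,\bar\iota$ act in the same way on the $\beta_j$. We have
\be\label{commute}
\oC\bC=\bC\oC\,.
\ee
Indeed, in either order the term which adds $\alpha_i$ and $\beta_j$ carries the factor
$(-1)^{i+j}C(\alpha_i)\bar C(\beta_j)(\alpha_i+\beta_j)\prod_{j'\ne j}(\alpha_i+\beta_{j'})\prod_{i'\neq i}(\alpha_{i'}+\beta_j)$.

The basic relations are
\be\label{ward}
\av{\oA\Psi}=-s\,\av{\oC\Psi}\quad\text{for }\Psi\in\cP_{N-1,N}\,,\qquad
\av{\bA\Psi}=-t\,\av{\bC\Psi}\quad\text{for }\Psi\in\cP_{N,N-1}\,.
\ee
To prove the first, call $M$ the factor multiplying $\Phi$ in (\ref{average}), including the sign. The recurrence of the gamma function gives
\be\label{shift}
M\,A(\alpha_i)=-s\,\Big(M\,C(\alpha_i)\prod_j(\alpha_i+\beta_j)\Big)\Big|_{\alpha_i\to\alpha_i+1}\,,
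\ee
where $\beta_i$ is fixed, so that $a_i\to a_i+1$. Consider the $i$-th term of $\av{\oA\Psi}$, in which $\Psi_{\hat\imath}$ does not depend on $\alpha_i$. At fixed $a_i$ we move the $v_i$ contour until $\re\alpha_i=(a_i-1)/2$ and $\re\beta_i=(a_i+1)/2$. No pole is crossed, since $A(\alpha)\omega(\alpha)$ is regular for $\re\alpha>-1$. By (\ref{shift}) we obtain $-s$ times the $i$-th term of $\av{\oC\Psi}$ at helicity $a_i+1$, on its standard contour. The term of $\av{\oC\Psi}$ with $a_i=0$ is not produced in this way, but it vanishes because of the factor $\alpha_i+\beta_i$. Summing over $a_i$ and $i$ proves the first relation, and the second is its barred version.

Now let $\Phi\in\cH$, and set
\be
H=\iota\bar\iota\,\Phi\in\cP_{N-1,N-1}\,,\qquad\Psi=\iota\Phi-\bC H\in\cP_{N-1,N}\,.
\ee
We define linear operators by
\be\label{Ls}
\begin{aligned}
L_s\Phi&=\oA\iota\Phi-\Big(\sum_i\alpha_i\Big)\Phi\,,&L_t&=\bar L_s\,,\\
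L_{1+s}\Phi&=(\oC-\oA)\Psi\,,&L_{1+t}&=\bar L_{1+s}\,,\\
L_{1+s+t}\Phi&=(\oC\bC-\oA\bC-\bA\oC)H\,.
\end{aligned}
\ee
By (\ref{commute}) the last operator is its own barred version. All five map $\cH$ to itself, as we see by counting degrees.
\begin{itemize}
\item In $L_s\Phi$ both terms have degree at most $n$ in $\alpha_1$, and their coefficients of $\alpha_1^n$ cancel. The degrees in the $\beta_j$ are not raised.
\item By antisymmetry, $H$ has degree at most $n-2$ in every variable. Hence $\bC H$ has degree at most $n-1$ in every variable, and $\bar\iota\,\bC H=H$. It follows that $\bar\iota\Psi=0$, so $\Psi$ has degree at most $n-2$ in the $\beta_j$. The map $\oC$ raises this by at most one. Moreover $A(\alpha)$ and $C(\alpha)\prod_{j=1}^N(\alpha+\beta_j)$ are both monic of degree $n$, so $\alpha_1^n$ cancels in $(\oC-\oA)\Psi$.
\item The same cancellation shows that $(\oC-\oA)\bC H$ has degree at most $n-1$ in the $\alpha_i$, and so does $\bA\oC H$. The bound on the degree in the $\beta_j$ is the barred statement.
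\end{itemize}

The relations (\ref{ward}) and (\ref{commute}) imply
\be
\av{L_{1+s}\Phi}=(1+s)\av{\oC\Psi}\,,\qquad\av{L_{1+s+t}\Phi}=(1+s+t)\av{\oC\bC H}\,.
\ee
On the other hand, $s\partial_s$ inserts $-\sum_i\alpha_i$ into (\ref{average}). Using $\iota\Phi=\Psi+\bC H$, we find
\be
s\partial_s\av\Phi=\av{L_s\Phi}-\av{\oA\iota\Phi}=\av{L_s\Phi}+s\av{\oC\Psi}+s\av{\oC\bC H}\,.
\ee
Combining these equations with their barred versions, we arrive at
\be\label{KZ}
d\av\Phi=\sum_{\ell\,\in\,\{s,\ t,\ 1+s,\ 1+t,\ 1+s+t\}}\av{L_\ell\Phi}\,d\log\ell\,,\qquad\Phi\in\cH\,.
\ee
This is an equation of Knizhnik-Zamolodchikov type on $\mathcal M_{0,5}$, with the same five letters for every $N$.

Each $L_\ell$ is homogeneous of degree one in the variables $\alpha,\beta$ and the parameters taken together. Choose a basis $\Phi_c$ of $\cH$ with integer coefficients. Along a ray (\ref{ray}), and in the rescaled basis $\Phi_c(\alpha/\varepsilon;\beta/\varepsilon)$, each $L_\ell$ is then $\varepsilon$ times a constant rational matrix. Thus (\ref{KZ}) is in canonical form.

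\subsection{Resumming all multi-particle gluon bound states}

We integrate (\ref{KZ}) in $x$ at fixed $y$, along a ray (\ref{ray}) with $\varepsilon>0$ small. The equation becomes
\be\label{ode}
\partial_x\av\Phi=\sum_{b\in\{0,1,1/y\}}\frac{\av{R_b\Phi}}{x-b}\,,
\ee
where
\be
R_1=L_{1+t}\,,\qquad R_{1/y}=L_{1+s+t}\,,\qquad R_0=-L_t-L_{1+t}-L_{1+s+t}\,.
\ee

The boundary condition is read off from (\ref{average}). As $x\to0^-$, both $z$ and $e^{-\sigma}$ are $O(|x|^{1/2})$. The terms with $\sum_ia_i\geq1$ add up to $O(z)$. In the remaining term $\beta_i=-\alpha_i$, and the kinematic dependence is $e^{2\sigma\sum_i\alpha_i}$. We move its contours to $\re\alpha_i=-\frac12$, crossing the simple poles at $\alpha_i=-\epsilon_k$. Any term with a leftover integral is $O(e^{-\sigma})$, and antisymmetry of $\Phi$ forces the $N$ poles to be distinct. Hence
\be\label{boundary}
\av\Phi=\av\Phi_0+O(|x|^{1/2})\,,\qquad\av\Phi_0=\sum_Ic_I\,e^{-2\sigma\sum_{k\in I}\epsilon_k}\,\Phi(-\epsilon_I;\epsilon_I)\,.
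\ee
The sum runs over the $N$-element subsets $I$ of $\{1,\dots,n\}$, with $\epsilon_I=(\epsilon_k)_{k\in I}$, and
\be\label{cI}
c_I=\frac{\prod_{k\in I}\bar\omega(\epsilon_k)\operatorname{Res}_{\alpha=-\epsilon_k}\omega(\alpha)}{\prod_{k,k'\in I}\Gamma(1-\epsilon_k+\epsilon_{k'})}
=\frac{\exp\sum_{m\geq2}q_{I,m}\,\zeta_m\,\varepsilon^m}{\prod_{k\in I}A'(-\epsilon_k)\,\bar A(\epsilon_k)}\,.
\ee
The $q_{I,m}$ are rational numbers, obtained from the Taylor series of $\log\Gamma(1+\cdot)$. Euler's constant cancels, because the residue contributes $N\gamma_E\epsilon_k$ to the exponent and $\bar\omega(\epsilon_k)$ contributes $-N\gamma_E\epsilon_k$.

Associate an operator to each word $\vec b$ in the letters $0,1,1/y$ by the recursion
\be\label{Tw}
T_\emptyset=1\,,\qquad T_{(b,\vec b)}=T_{\vec b}\,R_b\quad(b\neq0)\,,\qquad T_{(0,\vec b)}=T_{\vec b}\,R_0-R_0\,T_{\vec b}\,.
\ee
Since $T_{(0)}=0$, all words ending in zero have $T_{\vec b}=0$. The series $T(x)=\sum_{\vec b}G(\vec b;x)T_{\vec b}=1+O(x)$ converges for small $\varepsilon$ and $x$. Direct differentiation shows that the general solution of (\ref{ode}) is $\Lambda(T(x)\Phi)$, where $\Lambda$ is an $x$-dependent linear functional obeying $x\partial_x\Lambda(\Phi)=\Lambda(R_0\Phi)$.

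To determine $\Lambda$, note that the eigenvalues of $R_0$ are $O(\varepsilon)$. The difference $\Lambda(\Phi)-\av\Phi_0$ is therefore a finite sum of terms $|x|^{O(\varepsilon)}$ times powers of $\log|x|$. By (\ref{boundary}) it is also $O(|x|^{1/2})$, so it vanishes. We obtain the resummed generating function,
\be\label{solution}
\av{\Phi_*}=\sum_{\vec b}G(\vec b;x)\,\av{T_{\vec b}\,\Phi_*}_0\,.
\ee

Let us count weights in this formula. The polynomial $T_{\vec b}\Phi_*$ has rational coefficients, and is homogeneous of degree $N(2n-1)-2N^2+|\vec b|$ in the variables and parameters, where $|\vec b|$ is the length of the word. The denominator in (\ref{cI}) has degree $N(2n-1)$. Hence
\be
\av{T_{\vec b}\,\Phi_*}_0=\varepsilon^{|\vec b|-2N^2}\sum_{j\geq0}\varepsilon^j\times\big(\text{a rational polynomial of weight $j$ in $\sigma,\zeta_2,\zeta_3,\dots$}\big)\,.
\ee
The coefficient of $\varepsilon^r$ in (\ref{solution}) is thus a finite sum of terms of weight $2N^2+r$.

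Not all words occur. Let $\cH_\Pi\subset\cH$ be the subspace of polynomials divisible by $\Pi$, which contains $\Phi_*$. It has three properties.
\begin{itemize}
\item $\av\Phi_0=0$ on $\cH_\Pi$, since $\Pi(-\epsilon_I;\epsilon_I)=0$. So the empty word is absent from (\ref{solution}).
\item $R_{1/y}=0$ on $\cH_\Pi$. Indeed $\Phi/(\alpha_1+\beta_1)$ has degree at most $n-2$ in both $\alpha_1$ and $\beta_1$. Hence $\Phi$ has no term in $\alpha_1^{n-1}\beta_1^{n-1}$, and $H=0$.
\item $R_0$ preserves $\cH_\Pi$. With $H=0$ we have $R_0\Phi=(\sum_j\beta_j)\Phi-\bC\bar\iota\Phi$. The polynomial $\bar\iota\Phi$ is divisible by all the factors of $\Pi$ which do not involve the removed variable, and $\bC$ restores the others.
\end{itemize}
For a word $(0,\dots,0,1/y,\vec b)$, the recursion (\ref{Tw}) gives a combination of operators $R_0^i\,T_{\vec b}\,R_{1/y}R_0^j$. By the last two properties, all of these annihilate $\Phi_*$.

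We now return from the generating function to the monomials $[\fm]$, and from these to $\W_N=g^{2N^2}[\mathcal D]$. This proves our first main result.

\medskip\noindent
\emph{For every $N\geq1$ and every loop order $l\ge N^2$, the contribution $\W_N^{(l)}$ is a finite linear combination, with rational coefficients, of terms}
\be\label{basis}
\tau^p\sigma^q\,\zeta_{m_1}\cdots\zeta_{m_j}\,G(b_1,\dots,b_k;x)\,,\qquad p+q+m_1+\dots+m_j+k=2l\,,
\ee
\emph{where $k\geq1$, $b_i\in\{0,1,1/y\}$, $b_k\neq0$, and the first non-zero $b_i$ equals $1$.}
\medskip

The coefficients are given by finite linear algebra, through (\ref{Ls}) and (\ref{boundary})--(\ref{solution}). The $G$-functions are analytic for $x<0<y$, so the result also continues the OPE series to the whole quadrant $s,t>0$.

\subsection{The remainder function and its branch cuts}

The conditions on the words in (\ref{basis}) are preserved by the shuffle product, and the coefficient of $g^{2l}$ in $\Gamma_{\rm cusp}$ is a rational polynomial in zeta values of weight $2l-2$. By (\ref{R6}), the full $l$-loop remainder function in the double scaling limit is therefore also a combination of the terms (\ref{basis}), for all $l$. In particular a word never begins with a string of zeros followed by $1/y$. This restriction was derived in \cite{DP} for $N=1$, and observed there in the known four-loop remainder function. We see that it holds for each $N$ separately.

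The bootstrap also assumes that there are no branch points inside the Euclidean region. For the three singular lines which meet it, this can be seen from the convergence of the OPE. By appendix \ref{app:conv}, $\W_N^{(l)}$ is holomorphic in $(z,\sigma)$ for $|z|<2\cos(\im\sigma)$ and $|\im\sigma|<\pi/2$. For positive cross-ratios this domain is
\be
|1-u_1-u_3|<2\sqrt{u_1u_3}\,.
\ee
It contains segments of the lines $u_1=1$, $u_3=1$ and $u_1+u_3=1$. So $\W_N^{(l)}$ has no monodromy around any of them there, even though individual $G$-functions branch at $x=1$, that is at $u_3=1$.

As a check of the signs, let us recover the one-loop result. Take $N=1$ and $n=2$, so that $\Phi_*=\alpha+\beta$. Then
\be
R_0\Phi_*=-\bar\delta_1\Phi_*\,,\qquad\Phi_1\equiv R_1\Phi_*=(\beta+\bar\delta_1)(\alpha+\beta)-\bar A(\beta)\,.
\ee
Up to terms of order $\varepsilon$, eq.~(\ref{boundary}) gives
\be
\av{\Phi_1}_0=-\sum_{k=1}^2\frac{e^{-2\sigma\epsilon_k}}{A'(-\epsilon_k)}=-2\sigma\,,\qquad
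\av{R_{1/y}\Phi_1}_0=-\sum_{k=1}^2\frac{C(-\epsilon_k)}{A'(-\epsilon_k)}=-1\,.
\ee
To the same order $\av{R_0\Phi_1}_0=x\partial_x\av{\Phi_1}_0=1$, while $R_1\Phi_1=(\bar\delta_1-\delta_1-\bar\epsilon_1-\bar\epsilon_2)\Phi_1$ does not contribute. Eq.~(\ref{solution}) yields
\be
\W_1^{(1)}=-2\sigma\,G(1;x)-G(0,1;x)-G(1,1/y;x)\,,
\ee
which is the expression $2\sigma H_1(x)+H_2(x)-\mathrm{Li}_{1,1}(x,y)$ found in \cite{DP}.

\section{Multi-Particle States in Multi-Regge Kinematics}\label{sec:mrk}

\subsection{Analytic continuation and a Mellin-Barnes representation}

The $2\to4$ Mandelstam region is reached by the continuation $u_3\to e^{-2\pi\ii}u_3$. In the double scaling limit this is a small loop $s\to e^{-2\pi\ii}s$ at fixed $t$ and $\tau$. The $G$-functions in (\ref{basis}) are regular at $s=0$, so its only effect is $\sigma\to\sigma+\ii\pi$, as in \cite{Hatsuda,DP}. It costs nothing to allow any number $\nu\in\mathbb Z$ of turns, $\sigma\to\sigma+\ii\pi\nu$.

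Double-scaled MRK is the subsequent limit
\be\label{MRK}
s\to\infty\quad\text{at fixed }w=1/t=-x\,,\qquad1-u_3=\frac{1+t}{1+s+t}\to0\,.
\ee
Here $w$ is the usual transverse variable, whose partner $w^*$ has been sent to zero. We work at $w>0$. The limit is taken at $w<0$ in \cite{DP}, but the $G$-functions are regular at $w=0$ for fixed $\sigma$, so the two are related by analytic continuation in $w$.

To control the limit we need a representation in which the $\alpha_i$ and $\beta_i$ are independent. As in \cite{BDP}, we apply the Sommerfeld-Watson transform
\be\label{SW}
\sum_{a\geq1}(-1)^af(a)=-\int_{\re a=1/2}\frac{da}{2\pi\ii}\,\frac{\pi}{\sin\pi a}\,f(a)
\ee
to each helicity in $\av{\Phi_*}$. This is justified for $0<z<1$ in appendix \ref{app:conv}. The change of variables from $(\im a_i,v_i)$ to $(\im\alpha_i,\im\beta_i)$ has unit Jacobian, and the contours become $\re\alpha_i=\re\beta_i=\frac14$.

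Apart from the factor $\prod_i\pi/\sin\pi(\alpha_i+\beta_i)$, the integrand is antisymmetric in the $\beta_i$. We may thus replace this factor by $1/N!$ times the Cauchy determinant
\be
\det_{i,j}\frac{\pi}{\sin\pi(\alpha_i+\beta_j)}=\mathcal S(\alpha)\mathcal S(\beta)\prod_{i,j}\frac{\pi}{\sin\pi(\alpha_i+\beta_j)}\,,\qquad
\mathcal S(\alpha)=\prod_{i<j}\frac{\sin\pi(\alpha_i-\alpha_j)}{\pi}\,.
\ee
The reflection formula for the gamma function then gives
\be\label{MB}
\av{\Phi_*}=\frac{(-1)^N}{(N!)^2}\int\frac{d^N\beta}{(2\pi\ii)^N}\,\Delta(\beta)\mathcal S(\beta)\prod_j\bar U(\beta_j)\bar\omega(\beta_j)\,t^{-\beta_j}\;J(s;\beta)\,,
\ee
where
\be\label{J}
J(s;\beta)=\int\frac{d^N\alpha}{(2\pi\ii)^N}\,\Delta(\alpha)\mathcal S(\alpha)\prod_i\Big(U(\alpha_i)\omega(\alpha_i)\,s^{-\alpha_i}\prod_j\Gamma(1-\alpha_i-\beta_j)\Big)\,.
\ee
The integrals converge exponentially and are analytic for all $s,t>0$. The Taylor coefficients of (\ref{MB}) in the parameters therefore represent the functions $[\fm]$ on the whole quadrant.

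\subsection{Decoupling of the multi-particle states}

Let $F=[\fm]$, let $F_\nu$ be its continuation by $\nu$ turns, and suppose that $d=N-|\nu|$ is positive. We will show that $F_\nu$ vanishes as $s^{-d}$, up to logarithms.

First we reduce the problem to small $t$. By section \ref{sec:ope}, $F$ is a polylogarithm in the five letters of (\ref{KZ}). We use the standard local form of such functions \cite{Brown}: wherever the letters are monomials in local coordinates times non-vanishing holomorphic functions, the polylogarithm is a polynomial in the logarithms of the coordinates, with holomorphic coefficients.

This applies along $t=0$ for $s\neq0,-1$. So $F$ has a convergent expansion in $t^m\log^jt$, whose coefficients may be continued in $s$ one at a time. It also applies in the coordinates $(1/s,t)$ along $1/s=0$ for all $t\geq0$, because $1+s+t=s\,(1+(1+t)/s)$. Near the corner we thus have
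\be
F_\nu=\sum_{i,j}\log^is\,\log^jt\;\varphi_{ij}(1/s,t)\,,
\ee
with finitely many holomorphic $\varphi_{ij}$. Suppose that each coefficient of $t^m\log^jt$ in $F_\nu$ is $O(s^{-d+1/2})$. Then each $\varphi_{ij}$ vanishes to order $d$ in $1/s$. By analyticity along $1/s=0$, the desired bound then holds for all $t>0$.

The expansion at small $t$ is obtained by moving the $\beta_j$ contours in (\ref{MB}) to the left, where $J$ is regular. After Taylor expansion in the parameters, the only poles are at non-positive integers. Consequently the coefficient of $t^m\log^jt$ in $F$ is a finite linear combination of Taylor coefficients of $J(s;\beta)$, taken in the parameters around zero and in the $\beta_j$ around non-positive integers. By Cauchy's estimates, it suffices to bound the continuation of $J$ uniformly on a closed polydisc of small radius $\varrho$ around such a point.

Now $J$ factorises. Consider the single integral
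\be\label{f}
f(s)=\int_{\re\alpha=1/4}\frac{d\alpha}{2\pi\ii}\;s^{-\alpha}\,\omega(\alpha)\prod_{j=1}^N\Gamma(1-\alpha-\beta_j)\,,
\ee
which converges in the sector $|\arg s|<N\pi$ by Stirling's formula. In (\ref{J}), the polynomials $\Delta$ and $U$ can be produced by acting with $\theta=s\partial_s$. The function $\mathcal S(\alpha)$ is proportional to the Vandermonde determinant $\det_{i,k}e^{-\ii\pi(N+1-2k)\alpha_i}$. Hence $J$ is a finite linear combination of products of $N$ factors, one for each $k$, with coefficients polynomial in the $\eta$'s. After the continuation $s\to e^{-2\pi\ii\nu}s$, these products are
\be\label{product}
\prod_{k=1}^N\,(\theta^{r_k}f)\big(s\,e^{\ii\pi(N+1-2k-2\nu)}\big)\,,\qquad r_k\geq0\,.
\ee

The factors with $1\leq k+\nu\leq N$ have stayed inside the sector of convergence. There are exactly $d$ of them. The poles to the right of the contour in (\ref{f}) have $\re\alpha\geq1-\varrho$, so we may move it to $\re\alpha=1-2\varrho$. Each of these $d$ factors is therefore $O(s^{-1+2\varrho})$.

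The other $|\nu|$ factors have left the sector. We bound them using the hypergeometric equation
\be\label{hyper}
A(-\theta)f=s\,C(-\theta)\prod_{j=1}^N(1+\theta-\beta_j)\,f\,,
\ee
which follows from shifting $\alpha$ by one unit in (\ref{f}). Its singular points $0$, $(-1)^N$ and $\infty$ are regular and independent of the parameters. We perform the loop at $|s|<1$. The arguments in (\ref{product}) then go to infinity along the half-line of sign $(-1)^{N+1}$, which avoids the singular point. The continued factors are thus holomorphic in the parameters and the $\beta_j$.

The vector $(f,\theta f,\dots,\theta^{n-1}f)$ obeys a system with matrix $M_\infty+O(1/s)$. The eigenvalues of $M_\infty$ are the exponents at infinity of (\ref{hyper}), namely $\delta_k$ and $\beta_j-1$, and their real parts are at most $\varrho$. Hence $\|s^{M_\infty}\|=O(s^{3\varrho/2})$ uniformly on the polydisc. Gr\"onwall's inequality then shows that each of the remaining factors is $O(s^{2\varrho})$, again uniformly.

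Altogether (\ref{product}) is $O(s^{-d+2N\varrho})$, and choosing $\varrho<1/(4N)$ gives the bound we needed. The explicit powers of $\tau$ and $\sigma$ in $\mathcal D$ only add logarithms. We have proved our second main result.

\medskip\noindent
\emph{For every loop order $l$, every $\nu\in\mathbb Z$ and every $N>|\nu|$, in the limit (\ref{MRK}) we have}
\be\label{decoupling}
\W_N^{(l)}\Big|_{\sigma\to\sigma+\ii\pi\nu}=O\big((1-u_3)^{N-|\nu|}\big)\,,
\ee
\emph{up to powers of $\tau$ and $\log(1-u_3)$. In particular, in the $2\to4$ Mandelstam region, where $\nu=1$, all states with $N\geq2$ drop out of double-scaled MRK.}

\subsection{Consequences for the reconstruction of the Regge limit}

For $\nu=0$, eq.~(\ref{decoupling}) says that $\W\to1$ in the soft limit, as it should. For $\nu=1$ it gives, to all orders in perturbation theory and up to power corrections,
\be\label{final}
R_6\longrightarrow\Big(\log(1+\W_1)-\tfrac14\Gamma_{\rm cusp}\W_1^{(1)}\Big)\Big|_{\sigma\to\sigma+\ii\pi}\,.
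\ee
It also organises the power corrections: those of order $(1-u_3)^k$ in $\W$ involve only states with $N\leq k+1$. The reason is visible in (\ref{product}). Each turn around $u_3=0$ pushes one of the $N$ factors out of the sector in which it decays, and the others continue to supply one power each.

It was shown in \cite{DP} that the double-scaled limit determines the dependence on both $w$ and $w^*$, provided that the coefficients in MRK are single-valued harmonic polylogarithms \cite{DDP}. Eq.~(\ref{final}) supplies the step which was missing from that argument. Given single-valuedness, the remainder function in MRK is fixed by the single-particle gluon bound states at every loop order.

The finite coupling BFKL eigenvalue and impact factor were obtained from the same single-particle states by Basso, Caron-Huot and Sever \cite{BCS}, through a non-perturbative continuation in rapidity. Our result supports their choice of states, but we have not rederived their formulae. Nor have we derived single-valuedness, which involves the fermions and scalars that are absent from the double scaling limit. It would be interesting to find relations like (\ref{ward}) for those excitations, and to see whether the extended Steinmann relations imposed in \cite{CP} can be extracted from (\ref{KZ}).

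\appendix

\section{The dressing factor to all loops}\label{app:dressing}

We start from the expressions of \cite{BSV4}, in the form collected in appendix A of \cite{DP}, and rewrite them in terms of $\alpha_i$ and $\beta_i$. All Bessel functions $J_k$ below have argument $2gr$. For $k,k'\geq1$ define
\be
\mathbb K_{kk'}=2k'(-1)^{k'(k+1)}\int_0^\infty\frac{dr}{r}\frac{J_kJ_{k'}}{e^r-1}\,,\qquad\mathbb Q_{kk'}=(-1)^{k+1}k\,\delta_{kk'}\,,\qquad\mathbb M=(1+\mathbb K)^{-1}\,,
\ee
so that $\Gamma_{\rm cusp}=4g^2\mathbb M_{11}$. To the $i$-th particle we associate the vectors
\be
\begin{aligned}
\kappa^{(i)}_k&=\int_0^\infty\frac{dr}{r}\frac{J_k}{e^r-1}\Big(J_0-\tfrac12\big(e^{-\alpha_ir}+e^{-\beta_ir}\big)e^{(1+(-1)^k)r/2}\Big)\,,\\
\tilde\kappa^{(i)}_k&=\frac{(-1)^k}{2\ii}\int_0^\infty\frac{dr}{r}\frac{J_k}{e^r-1}\big(e^{-\alpha_ir}-e^{-\beta_ir}\big)e^{(1-(-1)^k)r/2}\,.
\end{aligned}
\ee
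Its energy and momentum are $a_i+4g(\mathbb Q\mathbb M\kappa^{(i)})_1$ and $2v_i-4g(\mathbb Q\mathbb M\tilde\kappa^{(i)})_1$. We also set $\xi_i=\frac12(\alpha_i+\sqrt{\alpha_i^2+4g^2})$, define $\bar\xi_i$ likewise from $\beta_i$, and write
\be
h_{ij}=\int_0^\infty\frac{dr}{r}\frac{J_0-1}{e^r-1}\big(e^{-\alpha_ir}+e^{-\beta_jr}-J_0-1\big)+2\tilde\kappa^{(i)}\mathbb Q\mathbb M\tilde\kappa^{(j)}-2\kappa^{(i)}\mathbb Q\mathbb M\kappa^{(j)}\,.
\ee
The measure is then
\be\label{measure}
\mu_{a_i}(v_i)=\frac{(-1)^{a_i}g^2\,\Gamma(1+\alpha_i)\Gamma(1+\beta_i)\,e^{h_{ii}}}{\Gamma(a_i)\,(\xi_i\bar\xi_i-g^2)\sqrt{(\xi_i^2+g^2)(\bar\xi_i^2+g^2)}}\,.
\ee

The pentagon transitions enter only through the product $P_{ij}P_{ji}$, where $P_{ij}=P_{a_i|a_j}(v_i|v_j)$. In this product the terms mixing $\kappa$ with $\tilde\kappa$ cancel, since $\mathbb Q\mathbb M$ is symmetric. With $\alpha_{ij}=\alpha_i-\alpha_j$ and $\beta_{ij}=\beta_i-\beta_j$, the reflection formula gives
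\be
\frac{\Gamma(\alpha_{ij})\Gamma(\alpha_{ji})}{\Gamma(1+\beta_{ij})\Gamma(1+\beta_{ji})}=\frac{(-1)^{a_i-a_j}}{\alpha_{ij}\beta_{ij}}\,,
\ee
and we are left with
\be\label{PP}
\frac1{P_{ij}P_{ji}}=\frac{g^4\,\alpha_{ij}\beta_{ij}\,\Gamma(1+\alpha_i)\Gamma(1+\beta_i)\Gamma(1+\alpha_j)\Gamma(1+\beta_j)\,e^{h_{ij}+h_{ji}}}
{\Gamma(\alpha_i+\beta_j)\Gamma(\alpha_j+\beta_i)(\xi_i\bar\xi_j-g^2)(\xi_j\bar\xi_i-g^2)(\xi_i\xi_j+g^2)(\bar\xi_i\bar\xi_j+g^2)}\,.
\ee
The measures (\ref{measure}) supply precisely the diagonal terms missing from the product of (\ref{PP}) over $i<j$. Thus (\ref{OPE}) takes the form (\ref{bracket}), with
\be
\mathcal D=\prod_i(\alpha_i\beta_i)^{2N}e^{-4g\,(\mathbb Q\mathbb M(\tau\kappa^{(i)}+\ii\sigma\tilde\kappa^{(i)}))_1}\,
\prod_{i,j}\frac{e^{h_{ij}}}{(\xi_i\bar\xi_j-g^2)\sqrt{(\xi_i\xi_j+g^2)(\bar\xi_i\bar\xi_j+g^2)}}\,.
\ee

The sums over $i$ and $j$ in $\log\mathcal D$ are unrestricted. The logarithm of the algebraic factors is therefore a series in the power sums of $g/\alpha_i$ and $g/\beta_i$, with rational coefficients and no constant term. In the integrals, each power $g^m$ from the Bessel functions comes with $r^{m-1}$. For $m\geq2$ we use
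\be
\int_0^\infty\frac{r^{m-1}e^{-\alpha r}dr}{e^r-1}=(-1)^m\psi_m(\alpha)\,,\qquad\int_0^\infty\frac{r^{m-1}dr}{e^r-1}=(m-1)!\,\zeta_m\,.
\ee
For $m=1$ only combinations of $\int_0^\infty dr\,(1-e^{-\alpha r})/(e^r-1)=\psi_1(\alpha)$ arise. An extra factor $e^r$ in the numerator adds $(m-1)!\,\alpha^{-m}$.

Hence the coefficient of $g^m$ in each of $\mathbb K$, $\sum_i\kappa^{(i)}$, $\ii\sum_i\tilde\kappa^{(i)}$ and $\sum_{i,j}h_{ij}$ is a rational polynomial of weight $m$ in the zeta values and the sums (\ref{generators}). Only finitely many matrix elements enter at each order, since $J_k=O(g^k)$, and odd powers of $g$ drop out of $\mathcal D$ by the parity of the Bessel functions. This is the structure stated above (\ref{generators}).

\section{Convergence of the sums and integrals}\label{app:conv}

We use two properties of Euler's beta function. For $\re\alpha,\re\beta>0$,
\be\label{beta}
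|B(\alpha,\beta)|\leq B(\re\alpha,\re\beta)\,,\qquad B\big(\tfrac a2+\ii v,\tfrac a2-\ii v\big)=2\int_{-\infty}^\infty\frac{e^{2\ii vr}\,dr}{(2\cosh r)^a}\,.
\ee

\paragraph{The helicity sums.}
By Stirling's formula, $\omega(\alpha)/\Gamma(1+\alpha)^N$ is polynomially bounded for $\re\alpha\geq0$ when all $\epsilon_k>0$. The integrand of (\ref{average}) is therefore
\be
\prod_{i,j}B(1+\alpha_i,1+\beta_j)\prod_iz^{a_i}e^{2\ii v_i\sigma}
\ee
times a polynomially bounded function of the $a_i$ and $v_i$. The factors with $i\neq j$ are at most one in modulus. Those with $i=j$ are positive, and Fourier inversion of (\ref{beta}) gives
\be
\int\frac{dv_i}{2\pi}\,e^{2\ii v_i\sigma}B(1+\alpha_i,1+\beta_i)=(2\cosh\sigma)^{-a_i-2}\,,\qquad|\im\sigma|<\tfrac\pi2\,.
\ee
Even derivatives of this identity, at purely imaginary $\sigma$, bound the integrals with polynomial insertions. Each term of (\ref{average}) is thus bounded by a polynomial in the $a_i$ times $\prod_i\big(|z|/(2\cos\im\sigma)\big)^{a_i}$, uniformly in $\re\sigma$. For $\Phi_*$ only $a_i\geq1$ contributes, and the bound holds uniformly for small complex parameters. It then holds for the Taylor coefficients $[\fm]$ as well.

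\paragraph{Shifts of the rapidity contours.}
At fixed helicities, real $\sigma$ and bounded $\im v_i$, and away from poles, the integrand of (\ref{average}) is bounded by a polynomial times
\be
\exp\Big(\pi\sum_{i<j}|\re(v_i-v_j)|-N\pi\sum_i|\re v_i|\Big)\leq\exp\Big(-\pi\sum_i|\re v_i|\Big)\,.
\ee
This justifies the shifts leading to (\ref{ward}) and (\ref{boundary}).

\paragraph{The Sommerfeld-Watson transform.}
For $\re a_i\geq\frac12$ and real $v_i$, the summand of $\av{\Phi_*}$ without its sign is $\prod_{i,j}B(\alpha_i,\beta_j)\prod_iz^{a_i}e^{2\ii v_i\sigma}$ times a polynomially bounded holomorphic function. The factors with $i\ne j$ are at most $B(\frac14,\frac14)$ in modulus. For $i=j$ we shift $r\to r+\frac{\ii\pi}4\operatorname{sgn}v_i$ in (\ref{beta}). On the new contour $|2\cosh r|=\sqrt{2\cosh(2\re r)}>1$ and $|\arg\cosh r|\leq\pi/4$, so
\be
|B(\alpha_i,\beta_i)|\leq\text{const}\times e^{-\pi|v_i|/2+\pi|\im a_i|/4}\,.
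\ee
Since $1/\sin\pi a_i$ decays as $e^{-\pi|\im a_i|}$, all the integrals converge absolutely. For $0<z<1$ the contours in (\ref{SW}) can be closed to the right along half-integer lines.

\paragraph{The Mellin-Barnes integral.}
Write $p_i=\im\alpha_i$ and $q_j=\im\beta_j$. For bounded real parts and away from poles, the combined integrand of (\ref{MB}) and (\ref{J}) is bounded by a polynomial times the exponential of
\be\label{exponent}
\pi\sum_{i<j}\big(|p_i-p_j|+|q_i-q_j|\big)-\frac\pi2\sum_{i,j}|p_i+q_j|-\frac{N\pi}2\sum_i\big(|p_i|+|q_i|\big)\,.
\ee
We have the identity
\be
\sum_{i,j}|p_i+q_j|-\sum_{i<j}\big(|p_i-p_j|+|q_i-q_j|\big)=\int dr\,\big(\#\{i:p_i<r\}-\#\{j:-q_j<r\}\big)^2\geq0\,.
\ee
Together with $\sum_{i<j}|p_i-p_j|\leq(N-1)\sum_i|p_i|$ and its analogue for $q$, it shows that (\ref{exponent}) is at most $-\frac\pi2\sum_i(|p_i|+|q_i|)$. Hence (\ref{MB}) converges for $|\arg s|,|\arg t|<\pi/2$. Its $\beta_j$ contours may be moved to $\re\beta_j=-m-\frac12$ for any integer $m\ge0$. In each Taylor coefficient, the terms with a leftover $\beta$ integral are $O(t^{m+1/2})$ up to logarithms, as required in section \ref{sec:mrk}.

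\end{document}
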